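\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\inn}{\mathrm{inn}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}
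\newcommand{\bM}{\mathbf{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\Al}{\textup{\textsf{A}}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Matching classes with characters]
{Matching $p$-regular classes with $p$-rational characters
for all primes at once}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group. We prove that there is a bijection from the
conjugacy classes of $G$ to its irreducible characters which, for every
prime $p$, takes $p$-regular classes to $p$-rational characters. In
particular, for every set of primes $\pi$, the group $G$ has at least as
many $\pi$-rational irreducible characters as $\pi$-regular classes.
This proves a conjecture of Hung and Mar\'oti and answers a further
question of theirs.
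\end{abstract}

\maketitle

\section{Introduction}

A finite group $G$ has as many complex irreducible characters as
conjugacy classes. There is no natural way of pairing the two, and it is
a basic problem to decide which arithmetic features of the set $\Cl(G)$
of classes can be seen in the set $\Irr(G)$ of characters. Galois
automorphisms permute both sets. By Brauer's permutation lemma, a single
automorphism has the same number of fixed points on each. This fails for
noncyclic groups of automorphisms: for example, the number of rational
classes need not equal the number of rational irreducible characters.

Let $\pi$ be a set of primes. An element is \emph{$\pi$-regular} if no
prime in $\pi$ divides its order. A character is \emph{$\pi$-rational}
if its values lie in a cyclotomic field $\QQ_n$ such that no prime in
$\pi$ divides $n$. Each $\pi$-regular class gives a column of the
character table with entries in such a field, and one may ask whether
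there are always as many rows of this kind.

If $\pi$ consists of one odd prime, then the relevant Galois group is
cyclic and Brauer's lemma shows that there are; see
\cite[Lemma 9.3]{HM}. For $\pi$-separable groups the same conclusion
follows from Isaacs' theory of $B_{\pi}$-characters \cite{Is84}. In their
work on the bound $2\sqrt{p-1}$, Hung and Mar\'oti \cite[Section 9]{HM}
conjectured that it holds in every finite group when $\pi$ is the set
$p'$ of all primes other than $p$. In this direction, Navarro and Tiep
\cite{NT06,NT08} had used the classification of finite simple groups to
find \emph{one} nontrivial $p'$-rational irreducible character, even one
of $p'$-degree with values in $\QQ_p$, in each group of order divisible
by $p$. Giannelli and Hung \cite{GiH} recently obtained an extension to
sets of odd primes, for groups having a Hall subgroup.

Our main result treats all groups and all sets of primes with a single
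bijection.

\begin{theorem}\label{thm:main}
For every finite group $G$ there is a bijection $C\mapsto\chi_C$ from
$\Cl(G)$ to $\Irr(G)$ such that, for every prime $p$, the character
$\chi_C$ is $p$-rational whenever the class $C$ is $p$-regular.
\end{theorem}

The conjecture of Hung and Mar\'oti is the case $\pi=p'$ of the following
consequence.

\begin{theorem}\label{thm:pi}
If $G$ is a finite group and $\pi$ is a set of primes, then the number
of $\pi$-rational irreducible characters of $G$ is at least the number
of $\pi$-regular classes of $G$.
\end{theorem}

As in \cite{HM}, let $k_{p'}(G)$ count the $p$-regular classes of $G$
and let $k_p(G)$ count the classes of nontrivial $p$-elements. The next
inequality is left open at the end of that paper. It does not follow
from Theorem~\ref{thm:pi}, since the two sets of characters overlap.

\begin{theorem}\label{thm:union}
If $G$ is a finite group and $p$ is a prime, then
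\[
|\Irr_{p\text{-}\mathrm{rat}}(G)\cup\Irr_{p'\text{-}\mathrm{rat}}(G)|
\geq k_p(G)+k_{p'}(G).
\]
\end{theorem}

So the bound for characters in \cite[Theorem 1.3]{HM} is implied by the
bound for classes in \cite[Theorem 1.1]{HM}. Other results on class
numbers can be transferred in the same way. Recall that the
\emph{conductor} of a character is the least $n$ such that $\QQ_n$
contains its values.

\begin{theorem}\label{thm:conductor}
Let $G$ be a finite group.
\begin{enumerate}[\rm(i)]
\item The order of $G$ is bounded in terms of the number of irreducible
characters of $G$ whose conductor is $1$ or a prime power.
\item For squarefree $m$, the number of irreducible characters of
conductor divisible by $m$ is at most the number of classes of elements
of order divisible by $m$.
\end{enumerate}
\end{theorem}

Part (i) strengthens Landau's theorem. Part (ii) is a counting statement
in the spirit of Feit's conjecture on conductors, for which see
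\cite{BKNT,BN}.

We prove Theorem~\ref{thm:main} by constructing an automorphism of the
$2$-adic lattice $\ZZ_2\Irr(G)$ which takes each character that is not
$p$-rational to a function vanishing on the $p$-regular elements. A
parity argument handles the whole Sylow $2$-subgroup of the Galois
group. It uses Adams operations, which were connected with conductors by
Boltje and Navarro \cite{BN}. What remains are the Galois automorphisms
of odd order. For these we reduce to quasisimple groups, and we rely on
the classification and on the known character tables of the sporadic
groups. For groups of Lie type the key point is that a certain operator
commuting with Lusztig induction is nilpotent modulo $2$. This replaces
the basic sets of Geck and Hiss \cite{GH} at the primes where these are
not available, and it holds on cosets of outer automorphisms as well.

In Section~\ref{sec:twisted} we state the result that we need on
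quasisimple groups and prove it for the alternating groups, the sporadic
groups and the exceptional covers. Groups of Lie type are treated in
Section~\ref{sec:lie}. Section~\ref{sec:reduction} contains the passage
to arbitrary groups, and the four theorems above are proved in
Section~\ref{sec:main}.

\section{Twisted class functions of quasisimple groups}\label{sec:twisted}

Fix a field isomorphism $\CC\cong\overline{\QQ}_2$. Let $\cO$ be the
valuation ring and $\fm$ its maximal ideal. Write
$\Gamma=\mathrm{Gal}(\QQ^{\mathrm{ab}}/\QQ)=\prod_p\Gamma_p$, where
$\Gamma_p\cong\ZZ_p^\times$ fixes the roots of unity of order prime to
$p$. A character is $p$-rational if and only if $\Gamma_p$ fixes it. We
write
\[
\Gamma_p=\Sigma_p\times\Omega_p,
\]
where $\Sigma_p$ is a pro-$2$ group and the finite quotients of
$\Omega_p$ have odd order. Each $\sigma\in\Gamma$ defines a power map
$g\mapsto g^\sigma$ on elements of finite order, and
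$\sigma(\chi(g))=\chi(g^\sigma)$ for characters $\chi$. We let $\Gamma$
act \emph{linearly} on class functions by $h^\sigma(g)=h(g^\sigma)$.

Let $K$ be a finite group and $a\in\Aut(K)$. Let $V_a=V_a(K)$ be the
space of functions $f$ on $K$ with $f(yx\,a(y)^{-1})=f(x)$ for all
$x,y$. These are the class functions on the coset $Ka$ of
$K\rtimes\langle a\rangle$. Up to translation, $V_a$ depends only on the
image of $a$ in $\Out(K)$.

Suppose that $\theta\in\Irr(K)$ is $a$-invariant, and let $\rho$ afford
$\theta$ over $\QQ^{\mathrm{ab}}$. An \emph{intertwiner} for $a$ is a
matrix $P$ of finite order with $P\rho(x)P^{-1}=\rho(a(x))$ for all $x$.
Products of intertwiners are intertwiners. The function
$\theta_a(x)=\tr(\rho(x)P)$ is determined up to a root of unity. The
functions $\theta_a$ form a basis of $V_a$, and we denote their
$\cO$-span by $\Lambda_a$.

Assume that $p$ is odd, $\theta$ is $p$-rational and
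$\sigma\in\Gamma_p$. Choose a matrix $X$ with
$X\sigma(\rho)X^{-1}=\rho$. Then $X\sigma(P)X^{-1}=c_\sigma(P)P$ for a
root of unity $c_\sigma(P)$. Equivalently,
\begin{equation}\label{eq:c}
\sigma(\theta_a(x))=c_\sigma(P)\,\theta_a(x)\quad\text{for all }x\in K.
\end{equation}
The function $c_\sigma$ is multiplicative and trivial on $\rho(K)$, and
$c_\sigma(z)=\sigma(z)/z$ for scalars $z$. So the $p'$-part
$t_\sigma(a)$ of $c_\sigma(P)$ is independent of $P$. It is a
homomorphism in each of the variables $\sigma\in\Gamma_p$ and
$a\in\Out(K)_\theta$. We call $\theta$ \emph{$p$-rigid} if it is
$p$-rational and $t_\sigma=1$ for all $\sigma\in\Omega_p$. The set of
$p$-rigid characters is stable under $\Aut(K)$ and $\Gamma$.

Let $\Hol(K)=K\rtimes\Aut(K)$ be the group of permutations
$z\mapsto x\,b(z)$ of $K$, with $x\in K$ and $b\in\Aut(K)$. A
\emph{kernel} is a $\ZZ_2$-linear combination of rational-valued virtual
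characters of $\Hol(K)$. A kernel $\Xi$ acts on every $V_a$ by
\begin{equation}\label{eq:kernel}
(\Xi f)(x)=\frac1{|K|}\sum_{y\in K}
\Xi\bigl(z\mapsto x\,a(z)\,y^{-1}\bigr)f(y),
\end{equation}
and it is determined by these operators. A module for $\Hol(K)$ is a
$\CC K$-bimodule with a compatible action of $\Aut(K)$, in which inner
automorphisms act by conjugation. Formula \eqref{eq:kernel} describes
the effect of tensoring with such a bimodule on the characters of
$K\rtimes\langle a\rangle$. Hence kernels preserve each $\Lambda_a$,
they commute with the action of $\Gamma$ on the class functions of
$K\rtimes\langle a\rangle$, and under composition they form a
$\ZZ_2$-algebra $\cR(K)$ of finite rank.

Two kinds of idempotents of $\cR(K)$ will be used throughout. If
$X\subseteq\Irr(K)$ is stable under $\Aut(K)$ and $\Gamma$, then the
corresponding ideal of $\CC K$ gives a kernel $[X]$. It projects $V_a$
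onto the span of the $\theta_a$ with $\theta\in X$. If $p$ is odd, then
by Brauer's characterization of characters a $p$-power multiple of the
characteristic function of the $p$-regular elements of $\Aut(K)$ is a
virtual character. Multiplying the identity kernel by this
characteristic function gives a kernel $r_p$. It keeps the value $f(x)$
if $\inn(x)a$ is $p$-regular, and replaces it by zero otherwise.

The proof of the following theorem occupies this section and the next.

\begin{theorem}\label{thm:simple}
Let $K$ be a quasisimple group with cyclic center, and let $\Pi$ be a
finite set of odd primes not dividing $|\bZ(K)|$. There is a unit $\Xi$
of $\cR(K)$ such that $r_p\Xi\theta_a=0$ whenever $p\in\Pi$, the
character $\theta\in\Irr(K)$ is not $p$-rigid, and $a\in\Aut(K)_\theta$.
\end{theorem}

\subsection{Some generalities}
Since $\cR(K)$ has finite rank, a kernel is a unit if and only if all
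its eigenvalues on all the spaces $V_a$ lie in $\cO^\times$. The kernels
mapping every $\Lambda_a$ into $\fm\Lambda_a$ therefore form an ideal
contained in the Jacobson radical $J(\cR(K))$.

Let $p\nmid|\bZ(K)|$. If the image of $a$ in $\Out(K)$ has order
divisible by $p$, then $r_pV_a=0$. Otherwise we may replace $a$ by its
$p'$-part, and then $r_p$ is restriction to the $p$-regular elements of
the coset $Ka$.

\begin{lemma}\label{lem:rigid}
A $p$-rational character $\theta\in\Irr(K)$ is $p$-rigid in each of the
following cases.
\begin{enumerate}[\rm(i)]
\item $p\in\{3,5\}$, or $\Out(K)$ is a $2$-group.
\item For each $p'$-element $a\in\Aut(K)_\theta$, the function
$\theta_a$ is nonzero at some $p$-regular element of $Ka$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\sigma\in\Omega_p$, the order of $t_\sigma$ is odd and divides both
$p-1$ and $|\Out(K)|$. This gives (i). For (ii), note that $t_\sigma$ is
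trivial on $p$-elements. If $a$ is a $p'$-element, take $\theta_a$ from
an extension of $\theta$ to $K\rtimes\langle a\rangle$ and evaluate
\eqref{eq:c} at a $p$-regular element where $\theta_a$ is nonzero.
\end{proof}

The first part of the next lemma is the orbit argument behind the Brauer
construction for permutation modules.

\begin{lemma}\label{lem:parity}
\begin{enumerate}[\rm(i)]
\item Let a $2$-group $\Sigma$ act on a lattice
$\Lambda=\bigoplus_i\Lambda_i$, permuting the summands. Let $P$ be the
projection onto the summands in a union of nontrivial orbits. If $A,B$
are endomorphisms of $\Lambda$ with $A\sigma=A$ and $\sigma B=B$ for all
$\sigma\in\Sigma$, then $APB\Lambda\subseteq2\Lambda$.
\item Let $\cR$ be a $\ZZ_2$-algebra of finite rank. Let $(r_p)$ and
$(P_p)$ be finite families of idempotents, each family being
commutative, such that $r_p\cR P_p\cR r_p\subseteq J(\cR)$ for all $p$.
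For a set $T$ of indices put
$P_T=\prod_{p\in T}P_p\prod_{p\notin T}(1-P_p)$. If $\Xi'$ is a unit,
then so is
\[
\Xi=\sum_T\Bigl(\prod_{p\in T}(1-r_p)\Bigr)\Xi'P_T.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $P_i$ is the projection onto $\Lambda_i$, then
$AP_iB=A\sigma P_i\sigma^{-1}B$. So $AP_iB$ is constant on orbits, and
the orbits in question have even length.

(ii) The left ideal $\cR r_p\cR P_p$ has square zero modulo $J(\cR)$, so
it lies in $J(\cR)$. Thus $\Xi\equiv\sum_T\Xi'P_T=\Xi'$ modulo $J(\cR)$.
\end{proof}

From now on let $K$ and $\Pi$ be as in Theorem~\ref{thm:simple}. For
$p\in\Pi$, let $B_p$ be the set of characters in $\Irr(K)$ which are
fixed by $\Sigma_p$ but are not $p$-rigid.

\begin{lemma}\label{lem:enough}
To prove Theorem~\ref{thm:simple}, it suffices to find a unit $\Xi'$ of
$\cR(K)$ with $r_p\Xi'[B_p]=0$ for all $p\in\Pi$.
\end{lemma}

\begin{proof}
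Let $P_p$ be the idempotent given by the characters not fixed by
$\Sigma_p$. If $a$ is a $p'$-element, then $\Sigma_p$ acts on
$\Lambda_a$, permutes the lines $\cO\theta_a$, commutes with all
kernels, and satisfies $r_p\sigma=r_p=\sigma r_p$. By
Lemma~\ref{lem:parity}(i), every element of $r_p\cR(K)P_p\cR(K)r_p$
maps each $\Lambda_a$ into $2\Lambda_a$. So Lemma~\ref{lem:parity}(ii)
gives a unit $\Xi$.

Let $\theta$ be a character which is not $p$-rigid, and let $T$ be the
set of primes $p_1\in\Pi$ such that $\Sigma_{p_1}$ moves $\theta$. If
$p\in T$, then $r_p\Xi\theta_a=0$ because of the factor $1-r_p$. If
$p\notin T$, then $\theta\in B_p$ and $r_p\Xi'\theta_a=0$, with the same
conclusion.
\end{proof}

\subsection{Alternating groups, sporadic groups and exceptional covers}
We say that $K$ is \emph{of Lie type} if it is a central quotient of a
quasisimple group $\bH^{F_1}$, where $\bH$ is a simple algebraic group
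of simply connected type and $F_1$ is a Steinberg endomorphism.

\begin{lemma}\label{lem:sporadic}
Theorem~\ref{thm:simple} holds if $K$ is not of Lie type.
\end{lemma}

\begin{proof}
Let $S=\bZ(K)\backslash K$. Then $S$ is alternating, sporadic or the
Tits group, or else $K$ is an exceptional cover of a simple group of Lie
type. In all cases $\Out(K)$ is a $2$-group. Indeed, in the last case
the only odd prime that can divide $|\Out(S)|$ is $3$. When it does, an
outer automorphism of order $3$ acts without fixed points on the
exceptional part $2^2$ or $4^2$ of the multiplier, and so does not lift
to our group $K$, whose center is cyclic. By Lemma~\ref{lem:rigid}, the
set $B_p$ is the union of the nontrivial $\Gamma_p$-orbits of odd
length.

The $\Omega_p$-orbits on the classes of $\Al_n$ have odd length at most
$2$, so they are trivial. The same argument then applies to $2.\Al_n$.
For these groups every $B_p$ is empty, and we take $\Xi'=1$.

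Finitely many groups remain. We use two facts from their character
tables \cite{Atl,GAP}.
\begin{enumerate}[(a)]
\item If $p\in\Pi$ and $p^2$ divides $|K|$, then $\Omega_p$ fixes all
classes and characters of $K$, unless $K=J_3$ and $p=3$. In that case it
moves just the three characters $\theta$ of degree $1920$, and
$[r_3\theta,r_3\theta]=8/27$.
\item The group $S$ has no element of order $p_1p_2$ for distinct primes
$p_1,p_2\notin\{2,3,5,17\}$, and $J_3$ has no element of order $57$.
\end{enumerate}
In checking (a), note that if $\Omega_p$ fixes a class of $S$, then it
acts on the classes above it through a quotient of $\bZ(K)$. So proper
covers need attention only when $p=7$ and $S$ is $O'N$, $Fi_{24}'$ or
${}^2E_6(2)$. The last case needs no table of the cover. An element $x$
of order $7$ in ${}^2E_6(2)$ lies in one factor of a subgroup
$\PSL_3(2)\times\PSL_3(4)$, is conjugate to $x^2$ in that factor, and
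has the product of $\langle x\rangle$ and the other factor as its
centralizer. The two factors commute in every cover.

If $p$ divides $|K|$ exactly once, then Brauer's theory of blocks of
defect one applies \cite[Chapter VII]{Feit}. The characters that are not
$p$-rational in a block with inertial index $e<p-1$ form one
$\Gamma_p$-orbit of length $(p-1)/e$, and
$[r_p\theta,r_p\theta']=e/p$ for any two of them. If the orbit has odd
length, then $e$ is even and $e/p<1/3$. With (a), this shows for all
$p\in\Pi$ that
\begin{equation}\label{eq:small}
[r_p\theta,\theta']\in2\ZZ_2\quad\text{and}\quad
[r_p\theta,r_p\theta]<1/3\qquad(\theta,\theta'\in B_p).
\end{equation}

Put $P_p=[B_p]$. We claim that $P_pr_pP_p\in J(\cR(K))$. It suffices to
consider $V_a$ for a $2$-element $a$. Take $\theta_a,\theta'_a$ from
extensions $\hat\theta,\hat\theta'$ to $K\rtimes\langle a\rangle$. The
coefficient of $\theta'_a$ in $r_p\theta_a$ is
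\[
\sum_{\lambda\in\Irr(\langle a\rangle)}
[r_p\hat\theta,\lambda\hat\theta']\,\lambda(a)
\equiv\sum_\lambda[r_p\hat\theta,\lambda\hat\theta']
=[r_p\theta,\theta']\pmod{\fm}.
\]
So the claim follows from \eqref{eq:small}. Let $u_p$ be the inverse of
$P_p(1-r_p)P_p$ in $P_p\cR(K)P_p$. Then $f_p=(1-r_p)u_p(1-r_p)$ is an
idempotent equivalent to $P_p$, and $r_pf_p=0$.

Suppose that $B_{p_1}$ and $B_{p_2}$ are nonempty, where $p_1\neq p_2$.
By (a), the primes $3$, $5$ and $17$ can occur here only when $K=J_3$
and the prime is $3$. So (b) gives $(1-r_{p_1})(1-r_{p_2})=0$, whence
$f_{p_1}f_{p_2}=0$. Also $B_{p_1}\cap B_{p_2}$ is empty, since by
\eqref{eq:small} a common member would have norm less than $1$. Thus
$(P_p)$ and $(f_p)$ are families of orthogonal idempotents which are
termwise equivalent. By the Krull--Schmidt theorem there is a unit
$\Xi'$ with $\Xi'P_p=f_p\Xi'$ for all $p$. Now apply
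Lemma~\ref{lem:enough}.
\end{proof}

\section{Theorem \ref{thm:simple}: Groups of Lie type}\label{sec:lie}

In this section $K=\bH^{F_1}/Z_0$ with $Z_0$ central, and $\ell$ is the
defining characteristic. By \emph{type $A$} we mean that $\bH=\SL_n$
with $n\geq3$. Then $\bH^{F_1}=\SL_n^\epsilon(q)$, where $\epsilon=-1$
indicates the unitary group. We refer to \cite{GM} for duality, regular
embeddings and Lusztig series.

\subsection{Notation and known results}
We first make all automorphisms of $K$ algebraic. This use of
restriction of scalars goes back to Digne \cite{Digne}.

\begin{lemma}\label{lem:model}
There are a direct power $\bG$ of $\bH$ and a Steinberg endomorphism
$F$, permuting the factors cyclically, such that $\bG^F=\bH^{F_1}$ and
the action of $\Aut(K)$ on $\bG^F$ extends to an action on $\bG$ by
algebraic automorphisms commuting with $F$. Inner automorphisms act by
conjugation.
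\end{lemma}

\begin{proof}
Let $\cC$ be the centralizer of $F_1$ in the group generated by the
bijective endomorphisms of $\bH$. By \cite[Section 2.5]{GLS}, we have
$\Aut(K)\leq\Aut(\bH^{F_1})=\cC/\langle F_1\rangle$. The algebraic
automorphisms in $\cC$ form a normal subgroup $\cC_0$, and $\cC/\cC_0$
is generated by a Steinberg endomorphism $\phi$. Let $\bG$ be the group
of maps $z\colon\cC/\langle F_1\rangle\to\bH$ with $z(uc)=u(z(c))$ for
all $u\in\cC_0$, and put $(Fz)(c)=\phi(z(\phi^{-1}c))$. The fixed points
of $F$ are the maps $c\mapsto c(x)$ with $x\in\bH^{F_1}$. The action of
$\cC/\langle F_1\rangle$ by right translation has the stated properties.
\end{proof}

The pairs $(\bG,F)$ and $(\bH,F_1)$ differ by a restriction of scalars
and a bijective isogeny, so they define the same Deligne--Lusztig
characters and the same series. We call $s$ the \emph{label} of the
characters in the rational series $\cE(\bG^F,s)$, and similarly for
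other reductive groups. Fix a regular embedding $\bH\leq\wt\bH$ and put
$\wt K=\wt\bH^{F_1}/Z_0$. In type $A$ we take $\wt\bH=\GL_n$. The
construction above, applied to $\GL_n$, then gives a regular embedding
$\bG\leq\wt\bG$ on which $\Aut(K)$ acts.

Let $\bL$ be a connected reductive group with Steinberg endomorphism
$F$. Let $\bM$ be an $F$-stable Levi complement of a parabolic subgroup
$\bP=\bU\bM$, and let
\[
Y=\{g\bU\in\bL/\bU: g^{-1}F(g)\in\bU F(\bU)\}.
\]
For $\varphi\in\cE(\bM^F,s)$, consider the $\bL^F$-modules
$H^i_c(Y)\otimes_{\bM^F}\varphi$. We need the following results of
Lusztig, Bonnaf\'e--Rouquier \cite[Section 11]{BR} and
Bonnaf\'e--Dat--Rouquier \cite[Theorem 1.3 and Section 7]{BDR}.
\begin{enumerate}[(L1)]
\item All constituents of these modules lie in $\cE(\bL^F,s)$.
\item If $\bC^\circ_{\bL^*}(s)\leq\bM^*$, then the modules vanish for
$i\neq\dim Y$. The character $I(\varphi)$ of the remaining module does
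not depend on $\bP$.
\item If $\bC_{\bL^*}(s)\leq\bM^*$, then $I$ is a bijection from
$\cE(\bM^F,s)$ to $\cE(\bL^F,s)$.
\end{enumerate}

Let $p\in\Pi\setminus\{\ell\}$. For a power $k$ of $p$, let $X_k$ be the
set of characters in $\Irr(K)$ whose label $s$ satisfies $s_p^k=1$. This
set is stable under $\Aut(K)$ and $\Gamma$. By the theorem of Brou\'e
and Michel \cite{BM}, it is a union of $p_1$-blocks for every prime
$p_1\neq p,\ell$.

In type $A$, let $D$ be the Sylow $p$-subgroup of the cyclic group
$\wt K/K$, and let $D_j=K_j/K$ be its subgroup of index $p^j$. The group
$\bC_D(a)$ acts on $V_a$ by conjugation. The projections of the spaces
$V_a$ onto their $\bC_{D_j}(a)$-invariants are given by a kernel $A_j$.
Namely, $A_j$ is the permutation character of $\Hol(K)$ on $K_j$,
divided by the permutation character $a\mapsto|\bC_{D_j}(a)|$ of
$\Aut(K)$. The latter has odd values, so its inverse is a $2$-adic limit
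of its powers. Put $A_{-1}=0$.

We now define an idempotent of $\cR(K)$ by
\[
Q_p=\begin{cases}
\sum_j[X_{p^j}](A_j-A_{j-1})&\text{in type }A,\\
[X_p]&\text{if $p\leq5$ and $\bH$ is $G_2,F_4,E_6,E_7$ or $E_8$},\\
[X_1]&\text{otherwise.}
\end{cases}
\]

\subsection{The eigenvalues}

\begin{proposition}\label{prop:eigen}
For every $a\in\Aut(K)$, the eigenvalues of $r_p(1-Q_p)r_p$ on $V_a$ lie
in $\fm$.
\end{proposition}

\begin{proof}
We may assume that $a$ is a $p'$-element. In type $A$, the group
$\bC_D(a)$ is $1$ or $D$. We fix $\zeta\in\Irr(\bC_D(a))$ and let $k$ be
its order, so that $Q_p=[X_k]$ on the $\zeta$-isotypic part of $V_a$. In
the other types, put $D=1$ and $\zeta=1$, and let $k\in\{1,p\}$ be as in
the definition of $Q_p$.

Let $\bL$ be an $F$-stable Levi subgroup of $\bG$ which is normalized by
a $p'$-element $b\in\Inn(K)a$. Put $L=\bL^F/Z_0$, and let $V(\bL,b)$ be
the $\zeta$-isotypic part of $V_b(L)$. Here, in type $A$, we write
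$\wt\bL=\bL\bZ(\wt\bG)$ and $\wt L=\wt\bL^F/Z_0$, and identify $\wt L/L$
with $\wt K/K$. Let $r$ be restriction to the $p$-regular elements of
$Lb$. Let $P$ be the projection onto the $\psi_b$ whose label satisfies
$s_p^k\neq1$. We prove, by induction on $\dim\bL$, that the eigenvalues
of $rPr$ on $V(\bL,b)$ lie in $\fm$. We are free to replace $b$ by any
$p'$-element of $\inn(L)b$.

\medskip\noindent\emph{Step 1: Induced functions.}
Suppose that such a replacement of $b$ normalizes a proper $F$-stable
Levi subgroup $\bM$ of $\bL$ and a parabolic subgroup $\bP=\bU\bM$. Then
$(L\times M)\rtimes\langle b\rangle$ acts on $Y/Z_0$. With $\mathcal L$
denoting the Lefschetz number, define
\[
R\colon V_b(M)\to V_b(L),\qquad
(Rf)(x)=\frac1{|M|}\sum_{y\in M}\mathcal L((x,y)b,\,Y/Z_0)\,f(y).
\]
This map commutes with $\bC_D(a)$, and with $P$ by (L1). It also
commutes with $r$. Indeed, if exactly one of $xb$ and $yb$ is
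$p$-regular, then the $p$-part of $(x,y)b$ is $(u,1)$ or $(1,u)$ with
$u\neq1$. Such an element has no fixed point on $Y/Z_0$, and the
Lefschetz number is zero by \cite[Theorem 3.2]{DL}.

Let $V'\subseteq V(\bL,b)$ be the sum of all the spaces $RV(\bM,b)$
obtained in this way. It is stable under $r$ and $P$. By induction, the
eigenvalues of $rPr$ on $V'$ lie in $\fm$. In Steps 2 and 3 we prove the
following.
\begin{quote}
$(*)$ Let $\psi\in\Irr(L)$ be $b$-invariant with label $s$. If $t=s_p^k$
is not central in $\bL^*$, then the $\zeta$-component of $\psi_b$ lies
in $V'$.
\end{quote}

\medskip\noindent\emph{Step 2: A stable parabolic subgroup.}
In type $A$, let $\bM_0^*$ be the Levi subgroup $\bC^\circ_{\bL^*}(t)$.
In the other types, let $\bM_0^*$ be the smallest Levi subgroup of
$\bL^*$ containing $\bC_{\bL^*}(s_p)$. Then $t$ is central in $\bM_0^*$
in these types too. If $k=1$, then $p$ is good and prime to
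$|\bZ(\bH)|$, so $\bC_{\bL^*}(s_p)$ is itself a Levi subgroup. If $k=p$,
then $s_p$ is quasi-isolated in $\bM_0^*$, whose factors of type $A$
have rank at most $7$. By Bonnaf\'e's classification \cite{Bon}, its
image in the adjoint group has order dividing $p$.

Let $\bM_0\leq\bL$ be dual to $\bM_0^*$. The series $\cE(\bL^F,s)$
determines the pair $(\bM_0,\cE(\bM_0^F,s))$ up to $\bL^F$-conjugacy. So
some element of $\inn(L)b$ stabilizes this pair. Passing to its
$p'$-part, we may assume that $b$ does.

By duality, $t$ gives a $b$-invariant character $\hat t$ of $p$-power
order of the cocharacter lattice $Y_0$ of $\bM_0/[\bM_0,\bM_0]$. A
coroot $\alpha^\vee$ of $\bL$ satisfies $\hat t(\alpha^\vee)=1$ if and
only if it is a root of $\bC^\circ_{\bL^*}(t)$. Let $X_0$ be the group
of $b$-invariant algebraic characters of $\bM_0$. Let $\bM\geq\bM_0$ be
the Levi subgroup of $\bL$ whose coroots are those orthogonal to $X_0$.
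It is stable under $F$ and $b$. A generic $\omega\in X_0$ defines, by
the condition $\langle\omega,\alpha^\vee\rangle\geq0$, a $b$-stable
parabolic subgroup $\bP$ with Levi complement $\bM$.

If $\alpha^\vee$ is a coroot of $\bM$, then
$\sum_{i=1}^{|b|}b^i\alpha^\vee=0$ in $Y_0$. So
$\hat t(\alpha^\vee)^{|b|}=1$, and hence $\hat t(\alpha^\vee)=1$. Thus
$\bM_0^*\leq\bM^*\leq\bC^\circ_{\bL^*}(t)$. In particular $\bM$ is
proper, and $\bM=\bM_0$ in type $A$.

Outside type $A$, (L3) gives a unique $\varphi\in\cE(\bM^F,s)$ with
$I(\varphi)=\psi$, and $\varphi$ is therefore $b$-invariant. By (L2),
$R\varphi_b$ is a nonzero multiple of $\psi_b$. This proves $(*)$ in
these types.

\medskip\noindent\emph{Step 3: The proof of $(*)$ in type $A$.}
An element of $\bC_D(a)$ which fixes $\psi$ also fixes $\psi_b$, because
it multiplies an extension of $\psi$ to $L\rtimes\langle b\rangle$ by a
linear character of $p'$-order. The same holds for characters of $M$. We
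may therefore assume that $k$ divides the number of $\wt L$-conjugates
of $\psi$, since otherwise the $\zeta$-component of $\psi_b$ is zero.

Let $\wt\psi\in\cE(\wt\bL^F,\wt s)$ lie over $\psi$. By (L3), we have
$\wt\psi=I(\wt\varphi)$ for a unique $\wt\varphi\in\cE(\wt\bM^F,\wt s)$.
Identify $Z=\Irr(\wt K/K)$ with a group of central elements of the dual
group. The stabilizers for multiplication by $Z$ satisfy
\[
Z_{\wt\varphi}=\{z\in Z_{\wt\psi}:z_p^k=1\}.
\]
To see this, note that an element conjugating $\wt s$ to $z\wt s$ lies
in $\wt\bM^*=\bC_{\wt\bL^*}(\wt s_p^{\,k})$ exactly when $z_p^k=1$, and
use the injectivity in (L3).

The restrictions $\wt\varphi_M$ and $\wt\psi_L$ are multiplicity-free,
and $I(\wt\varphi_M)=\wt\psi_L$. So exactly one constituent $\varphi$ of
$\wt\varphi_M$ has $\psi$ as a constituent of $I(\varphi)$. Moreover,
$I(\varphi)$ is the sum of the orbit of $\psi$ under the stabilizer of
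$\varphi$ in $\wt K/K$. By the displayed formula, this is the orbit of
$\psi$ under the subgroup $D'$ of index $k$ in $D$.

Let $W$ be the stabilizer of $(\bM,\cE(\bM^F,s))$ in $\bL^F$, taken
modulo $\bM^F$. It embeds in $\bC_{\bL^*}(t)/\bC^\circ_{\bL^*}(t)$, so
it is a $p$-group. We claim that $W$ is transitive on the characters
$\varphi'\in\cE(\bM^F,s)$ for which $I(\varphi')$ contains $\psi$. Take
$\wt\varphi'\in\cE(\wt\bM^F,\wt s)$ over $\varphi'$. Then
$I(\wt\varphi')=z\wt\psi$ for some $z\in Z$. Hence $z\wt s$ is conjugate
to $\wt s$, necessarily by an element normalizing $\wt\bM^*$. Thus some
$w\in W$ carries $\cE(\wt\bM^F,\wt s)$ to $\cE(\wt\bM^F,z\wt s)$. By
(L2) and (L3), we get ${}^w\wt\varphi'=z\wt\varphi$. So ${}^w\varphi'$
is a constituent of $\wt\varphi_M$ whose image contains $\psi$, and it
equals $\varphi$. This proves the claim. By Glauberman's lemma
\cite[Lemma 13.8]{Is}, we may now assume that $\varphi$ is
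$b$-invariant.

By (L2), $R\varphi_b$ is a combination, with nonzero coefficients, of
the $\psi'_b$ for the $b$-invariant members $\psi'$ of the $D'$-orbit of
$\psi$. If $\bC_D(a)=1$, then $\psi$ is the only such member. If
$\bC_D(a)=D$, then $D'=\ker\zeta$ fixes $R\varphi_b$, which is thus a
nonzero multiple of $\sum_{\delta\in D'}\delta\psi_b$. In both cases
$(*)$ follows on taking $\zeta$-components.

\medskip\noindent\emph{Step 4: The quotient by $V'$.}
Let $P'$ be the projection onto those $\psi_b$ for which $s_p^k$ is
nontrivial and central in $\bL^*$. By $(*)$, the operators $rPr$ and
$rP'r$ agree on $V(\bL,b)/V'$. The involution of $\Gamma_p$ replaces
$s_p^k$ by its inverse, so it permutes these characters $\psi$ without
fixed points. By Lemma~\ref{lem:parity}(i), $rP'r$ maps $\Lambda_b$ into
$2\Lambda_b$. Its eigenvalues thus lie in $\fm$, and the induction is
complete.
\end{proof}

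\subsection{Rigid characters}

\begin{lemma}\label{lem:oddgalois}
Let $p$ be any odd prime. Let $\wt\theta\in\Irr(\wt K)$ have label
$\wt s$ and lie over $\theta\in\Irr(K)$.
\begin{enumerate}[\rm(i)]
\item If $\Omega_p$ fixes the $|\wt s|$th roots of unity, then it fixes
$\wt\theta$.
\item If $\Omega_p$ fixes $\wt\theta$, then it fixes $\theta$.
\item If $\Sigma_p$ fixes $\theta$ and the label of $\theta$ satisfies
$s_p^k=1$, then $\wt\theta$ can be chosen with $\wt s_p^{\,k}=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $\wt s$ is central, this holds because the fields of values of
unipotent characters have $2$-power degree \cite{Geck}. Otherwise
$\bC_{\wt\bH^*}(\wt s)$ has no factor $E_8$, and at most one factor of
exceptional or Suzuki type. The multiplicities in the Deligne--Lusztig
characters determine a unipotent character of a classical group or of
${}^3D_4$, and leave at most two possibilities for the remaining factor
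\cite[Sections 4.4 and 4.5]{GM}. By Jordan decomposition, at most two
characters have the same multiplicities as $\wt\theta$. The group
$\Omega_p$ fixes the Deligne--Lusztig characters with label $\wt s$, so
it permutes these at most two characters, and hence fixes them.

(ii) The action of $\sigma\in\Omega_p$ on the constituents of
$\wt\theta_K$ commutes with that of $\wt K$. So it is given by an
element $\delta$ of odd order in $\wt K/\wt K_\theta$. We may therefore
assume that we are in type $A$ or $E_6$, and that $\wt s$ is not
central. Then $\wt\theta$ is determined by its multiplicities. For
$E_6$, take $\wt\bH=(\bH\times\mathbb G_m)/\mu_3$. In both types
$\wt\bH$ has a Chevalley involution $\gamma$ commuting with $F_1$. It
inverts $\wt K/K$. By Lang's theorem it also inverts each $F_1$-stable
maximal torus, up to conjugation by $\wt\bH^{F_1}$. So $\gamma$ takes
every Deligne--Lusztig character to its complex conjugate, and
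$\wt\theta^\gamma=\overline{\wt\theta}$. The composite of $\gamma$ and
complex conjugation permutes the constituents of $\wt\theta_K$, commutes
with $\sigma$, and inverts $\delta$. Hence $\delta=1$.

(iii) Let $\sigma$ be the involution of $\Gamma_p$. Then
$\wt\theta^\sigma=\lambda\wt\theta$ for some $\lambda\in\Irr(\wt K/K)$.
After multiplying $\wt\theta$ by the square root of $\lambda_p$ in
$\langle\lambda_p\rangle$, we may assume that $\lambda_p=1$. Now
$\wt s_p$ is conjugate to its inverse. So the central element
$\wt s_p^{\,k}$, which has odd order, is trivial.
\end{proof}

\begin{lemma}\label{lem:defining}
If $\ell\in\Pi$, then $B_\ell$ is empty.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:oddgalois}, a character fixed by $\Sigma_\ell$ is
$\ell$-rational. If $\ell\leq5$, it is $\ell$-rigid by
Lemma~\ref{lem:rigid}. So let $\ell\geq7$. Tiep and Zalesskii \cite{TZ}
proved that the complex representations of a finite connected reductive
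group in such a characteristic can be realized over a quadratic
extension of a number field unramified at $\ell$. Thus $\Omega_\ell$
fixes all its characters, and hence all its classes.

Let $a$ be an $\ell'$-element and let $g\in\bG^F\rtimes\langle a\rangle$.
By \cite[Theorem 8.1]{St}, the group $\bC_{\bG}(g_{\ell'})$ is connected
reductive. It is $F$-stable, and its group of fixed points contains
$g_\ell$. So $g^\sigma$ is conjugate to $g$ for all
$\sigma\in\Omega_\ell$, which gives $t_\sigma(a)=1$.
\end{proof}

\begin{proposition}\label{prop:rigid}
If $p\in\Pi\setminus\{\ell\}$, then $r_pQ_p[B_p]=0$.
\end{proposition}

\begin{proof}
Let $\theta$ be fixed by $\Sigma_p$, with label $s$, and suppose that
$Q_p\theta_a\neq0$ for some $p'$-element $a$. We must show that $\theta$
is $p$-rigid. We take the three cases in the definition of $Q_p$ in
turn.

First let $\bH$ be exceptional and $p\leq5$. Then $s_p^p=1$, and
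$\Omega_p$ fixes the $p$th roots of unity. So $\theta$ is $p$-rational
by Lemma~\ref{lem:oddgalois}, and $p$-rigid by Lemma~\ref{lem:rigid}.

Next consider the last case of the definition, where $p$ is good and
$\theta\in X_1$. The characters in $X_1$ are linearly independent on the
$p$-regular elements \cite{GH}. We give an argument valid for every
Steinberg endomorphism. Let $f$ be a combination of them which vanishes
on the $p$-regular elements of $\bG^F$. For $g\in\bG^F$, the group
$\bM=\bC_{\bG}(g_p)$ is a Levi subgroup, and the character formula gives
$f(g)={}^*\!R^{\bG}_{\bM}f(g)$. The function ${}^*\!R^{\bG}_{\bM}f$
vanishes on $p$-regular elements. Its constituents have labels of
$p'$-order, so they have the central element $g_p$ in their kernels.
Thus $f(g)=0$.

As $\Gamma_p$ stabilizes $X_1$, it follows that $\theta$ is
$p$-rational. Let $b\in\Aut(K)$ be any $p'$-element. By
Proposition~\ref{prop:eigen}, the operator $r_pQ_pr_p$ is invertible on
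$r_pV_b$. So the functions $r_p\psi_b$, for the $b$-invariant
$\psi\in X_1$, span $r_pV_b$. For $b=1$ they form a basis, which
$\Aut(K)$ permutes. Comparing traces, the number of $b$-invariant
members of $X_1$ equals the number of $b$-invariant irreducible
$p$-Brauer characters, and this is $\dim r_pV_b$. Hence the $r_p\psi_b$
form a basis for every $b$. In particular they are nonzero, and
Lemma~\ref{lem:rigid}(ii) applies.

Finally consider type $A$, and let $d=|\wt K:\wt K_\theta|$. For some
$j$ we have $s_p^{p^j}=1$ and $(A_j-A_{j-1})\theta_a\neq0$. As at the
start of Step 3 above, $p^j$ divides $d$. By
Lemma~\ref{lem:oddgalois}(iii), we may choose $\wt\theta$ over $\theta$
with $\wt s_p^{\,d}=1$.

The characters of $\GL_n^\epsilon(q)$ are parametrized by functions
assigning a partition to each eigenvalue of the label. Multiplication by
a linear character translates the eigenvalues, and a Galois automorphism
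raises them to the corresponding power. The function attached to
$\wt\theta$ is invariant under translation by the group $\mu_d$ of $d$th
roots of unity. Every eigenvalue $x$ has $x_p\in\mu_d$, so
$x^\sigma\in x\mu_d$ for $\sigma\in\Gamma_p$. Hence $\wt\theta$ is
$p$-rational. By Lemma~\ref{lem:oddgalois}(ii), so is $\theta$.

Let $\sigma\in\Omega_p$. The Clifford correspondent of $\wt\theta$ is a
$p$-rational extension of $\theta$ to $\wt K_\theta$. So $t_\sigma$ is
trivial on the automorphisms induced by $\wt K_\theta$. Since
$\wt\theta^\gamma=\overline{\wt\theta}$, there is an automorphism
$\gamma'$ with $\theta^{\gamma'}=\overline\theta$. It normalizes
$\Aut(K)_\theta$, and \eqref{eq:c} gives
$t_\sigma(b^{\gamma'})=t_\sigma(b)^{-1}$ for $b\in\Aut(K)_\theta$. But
$\Aut(K)$ is abelian modulo the automorphisms induced by $\wt K$, so
$t_\sigma(b^{\gamma'})=t_\sigma(b)$. As $t_\sigma$ has odd order, it is
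trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
By Lemma~\ref{lem:sporadic}, we may assume that $K$ is of Lie type. For
$p\in\Pi\setminus\{\ell\}$, put $\Xi_p=1-r_p(1-Q_p)$. This is a unit by
Proposition~\ref{prop:eigen}, and $r_p\Xi_p=r_pQ_p$.

Let $p_1\in\Pi\setminus\{p,\ell\}$. The characters of
$K\rtimes\langle a\rangle$ lying over one of the sets $X_k$ for the
prime $p$ form a union of $p_1$-blocks. So $[X_k]$ commutes with
$r_{p_1}$. Conjugation by $\wt K$ preserves labels and element orders,
and $\wt K/K$ is abelian. It follows that $Q_p$ commutes with $r_{p_1}$
and with $Q_{p_1}$. Therefore the unit $\Xi'=\prod_p\Xi_p$ satisfies
$r_p\Xi'[B_p]=0$ for all $p\in\Pi$, by Proposition~\ref{prop:rigid} and
Lemma~\ref{lem:defining}. Now apply Lemma~\ref{lem:enough}.
\end{proof}

\section{Galois automorphisms of odd order}\label{sec:reduction}

We now pass to arbitrary groups. The induction requires projective
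representations together with their Galois action, as is usual in
Clifford theory with fields of values; compare \cite[Section 2]{BKNT}.

Let $\Pi$ be a finite set of odd primes, and let $\mu$ be the group of
complex roots of unity whose order is divisible by no prime in $\Pi$. A
\emph{$\Pi$-cover} of a finite group $H$ is a central extension $E$ of
$H$ by $\mu$. It is the product of $\mu$ and a finite subgroup, so
ordinary character theory applies. We write $\Irr(E)$ for the finite set
of irreducible characters with $\chi(zg)=z\chi(g)$ for $z\in\mu$, and
$M(E)$ for its $\ZZ_2$-span.

A \emph{symmetry} of $E$ is a pair $(\alpha,\sigma)\in\Aut(E)\times\Gamma$
such that $\alpha$ and $\sigma$ agree on $\mu$. It acts on $M(E)$ by
sending $h$ to the function $g\mapsto h(\alpha^{-1}(g)^\sigma)$, and it
permutes $\Irr(E)$. In particular $\Gamma_p$ acts for each $p\in\Pi$.
For such $p$, an element of $E$ is $p$-regular if and only if its image
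in $H$ is.

\begin{theorem}\label{thm:odd}
Let $E$ be a $\Pi$-cover of a finite group $H$. There is an automorphism
$\Theta_E$ of $M(E)$, commuting with all symmetries, such that
$\Theta_E(\chi)$ vanishes on the $p$-regular elements whenever $p\in\Pi$
and $\chi\in\Irr(E)$ is not fixed by $\Omega_p$.
\end{theorem}

\begin{proof}
We use induction on $|H|$, for all $\Pi$ at once. The case $H=1$ is
trivial. Let $N/\mu$ be the Fitting subgroup of $H$ if this is
nontrivial (case (a)), and the socle of $H$ otherwise (case (b)). Then
$M(E)$ is the direct sum of the spans $M(E|\theta)$ of the sets
$\Irr(E|\theta)$, where $\theta$ runs over $\Irr(N)$ up to conjugacy.

\medskip\noindent\emph{Step 1: The sets $\Pi_\theta$.}
In case (a) the group $N$ is nilpotent. Let $\Pi_\theta$ be the set of
$p\in\Pi$ such that $\theta$ is trivial on $\bO_p(N)$.

In case (b), $N$ is the central product of $\mu$ and quasisimple groups
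$K_1,\dots,K_m$ with $\bZ(K_i)\leq\mu$. The group $E$ acts on
$L=K_1\times\dots\times K_m$, and $\theta$ gives a character
$\theta_1\times\dots\times\theta_m$ of $L$. Let $\Pi_\theta$ be the set
of $p\in\Pi$ such that every $\theta_i$ is $p$-rigid.

Suppose that $g\in E$ has a cycle of length $n$ on the factors $K_i$.
Identify these factors with one group $K$ in such a way that $g$ acts by
$(x_1,\dots,x_n)\mapsto(x_2,\dots,x_n,a(x_1))$, where $a\in\Aut(K)$. The
elements of $V_g(K^n)$ are the functions $f(x_1\cdots x_n)$ with
$f\in V_a(K)$. Taking all cycles into account, we obtain
\begin{equation}\label{eq:tensor}
V_g(L)\cong\bigotimes_{\text{cycles}}V_a(K).
\end{equation}
If $g$ fixes $\theta$, then $\theta_g$ corresponds to the tensor product
of the functions $(\theta_i)_a$, one for each cycle.

Let $I$ be the stabilizer of $\theta$ in $E$. For $p\in\Pi_\theta$, the
character $\theta$ is $p$-rational and
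\begin{equation}\label{eq:untwisted}
t_\sigma(g)=1\quad\text{for all }g\in I\text{ and }\sigma\in\Omega_p.
\end{equation}
In case (a) this holds because $N/\bO_p(N)$ is a $p'$-group. In case (b)
it follows from \eqref{eq:tensor}.

\medskip\noindent\emph{Step 2: The primes in $\Pi_\theta$.}
Let $\rho$ afford $\theta$. Let $\hat I$ be the group of pairs $(g,P)$,
where $g\in I$ and $P$ is an intertwiner for conjugation by $g$ such
that $c_\sigma(P)$ has $p'$-order for all $p\in\Pi_\theta$ and
$\sigma\in\Gamma_p$. If $\sigma$ generates the procyclic group
$\Gamma_p$, then $z\mapsto\sigma(z)/z$ is an automorphism of the group
of roots of unity of $p$-power order. So every intertwiner has a scalar
multiple satisfying the condition. Also, a scalar satisfies it if and
only if no prime in $\Pi_\theta$ divides its order. Embedding $N$ by
$x\mapsto(x,\rho(x))$, we see that $E_\theta=\hat I/N$ is a
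$\Pi_\theta$-cover of $I/N$.

For $\beta\in M(E_\theta)$, the expression $\tr(P)\,\beta((g,P)^{-1})$
depends only on $g\in I$. Let $\Phi(\beta)$ be this function induced to
$E$. By the theorems of Clifford and Gallagher, $\Phi$ is a bijection
from $\Irr(E_\theta)$ to $\Irr(E|\theta)$. Let $p\in\Pi_\theta$. By
\eqref{eq:untwisted}, $\Omega_p$ fixes all the values $\tr(P)$, so it
commutes with $\Phi$. If $\beta$ vanishes on the $p$-regular elements,
then $\Phi(\beta)$ vanishes on every coset $Ng$ which is $p$-regular in
$E/N$.

Let $(\alpha,\sigma)$ be a symmetry of $E$ fixing $\theta$, and choose
$X$ with $X\sigma(\rho(x))X^{-1}=\rho(\alpha(x))$ for $x\in N$. Since
$\Gamma$ is abelian, the map $(g,P)\mapsto(\alpha(g),X\sigma(P)X^{-1})$
is an automorphism of $\hat I$. Together with $\sigma$ it gives a
symmetry of $E_\theta$, and $\Phi$ intertwines the two symmetries.

Choose one $\theta$ in each orbit of the group of symmetries. By
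induction, we can define $\Theta_1=\Phi\Theta_{E_\theta}\Phi^{-1}$ on
$M(E|\theta)$. By the previous paragraph, this extends uniquely to an
automorphism $\Theta_1$ of $M(E)$ commuting with all symmetries. It
preserves every $M(E|\theta)$. If $p\in\Pi_\theta$ and
$\chi\in\Irr(E|\theta)$ is not fixed by $\Omega_p$, then
$\Theta_1(\chi)$ vanishes on the $p$-regular cosets of $N$.

\medskip\noindent\emph{Step 3: The other primes.}
We construct an automorphism $\Theta_2$ of $M(E)$, commuting with all
symmetries, with the following properties for $h\in M(E|\theta)$.
\begin{enumerate}[(i)]
\item If $p\in\Pi\setminus\Pi_\theta$, then $\Theta_2(h)$ vanishes on
the $p$-regular elements.
\item If $p\in\Pi_\theta$ and $h$ vanishes on the $p$-regular cosets of
$N$, then so does $\Theta_2(h)$.
\end{enumerate}
The theorem then holds with $\Theta_E=\Theta_2\Theta_1$.

In case (a), let $e_p$ be the Adams operation $(e_ph)(g)=h(g_{p'})$. It
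preserves $M(E)$ and commutes with the symmetries. On $M(E|\theta)$, put
\[
\Theta_2=\prod_{p\in\Pi\setminus\Pi_\theta}(1-e_p).
\]
Properties (i) and (ii) are clear. By the Schur--Zassenhaus theorem,
$e_ph$ is constant on the cosets of $\bO_p(N)$. If $h$ is constant on
the cosets of some normal subgroup, then so is $e_ph$. Thus $e_p$ maps
$M(E|\theta)$ into the sum of the $M(E|\theta')$ with
$\Pi_{\theta'}\supseteq\Pi_\theta\cup\{p\}$. So $\Theta_2$ is
unitriangular, and hence invertible.

In case (b), choose a kernel $\Xi_K$ as in Theorem~\ref{thm:simple} for
each isomorphism type $K$ among the $K_i$. The group $\Hol(L)$ is a
direct product of wreath products of the groups $\Hol(K)$ with symmetric
groups. Define a class function $\Xi_L$ on it as follows: at a given
element, evaluate $\Xi_K$ on the cycle product for each cycle, and
multiply the results. This is tensor induction. It takes rational-valued
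virtual characters to rational-valued virtual characters, and it is
$2$-adically continuous. So $\Xi_L$ is a kernel. By \eqref{eq:kernel},
it acts on \eqref{eq:tensor} as the tensor product of the $\Xi_K$.
Writing $\bar x$ for the image of $x\in L$ in $N$, put
\[
(\Theta_2h)(g)=\frac1{|L|}\sum_{x\in L}
\Xi_L\bigl(z\mapsto{}^gz\,x^{-1}\bigr)\,h(\bar xg).
\]

If $\Xi_L$ and $h$ are characters, then the summand is a character of
$L\rtimes E$ evaluated at $(x,g)$, and the average is the character of
$E$ on the $L$-fixed points. By linearity, $\Theta_2$ preserves $M(E)$.
It commutes with the symmetries because $\Xi_L$ is a combination of
rational-valued class functions of $\Hol(L)$. On the functions
$x\mapsto h(\bar xg)$ in $V_g(L)$ it acts as $\Xi_L$. So its eigenvalues
lie in $\cO^\times$, and it is an automorphism. Property (ii) holds
because $(\Theta_2h)(g)$ depends only on the values of $h$ on $Ng$.

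For (i), let $g$ be $p$-regular. The function $x\mapsto h(\bar xg)$ is a
combination of functions $\theta'_g$, where $\theta'$ is a $g$-invariant
conjugate of $\theta$. Some $\theta'_i$ is not $p$-rigid. The
automorphism $a$ attached to its cycle is induced by a power of $g$, so
it is $p$-regular. By Theorem~\ref{thm:simple}, the function
$\Xi_K(\theta'_i)_a$ vanishes at $1$. Hence $(\Theta_2h)(g)=0$.
\end{proof}

\section{$p$-Regular classes and $p$-rational characters}\label{sec:main}

We can now prove a more precise form of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:lattice}
For every finite group $G$ there is a $\Gamma$-equivariant automorphism
$\Theta$ of $\ZZ_2\Irr(G)$ with the following property. If $p$ is a
prime and $\chi\in\Irr(G)$ is not $p$-rational, then $\Theta(\chi)$
vanishes on the $p$-regular elements of $G$.
\end{theorem}

\begin{proof}
Let $\Pi$ be the set of odd primes dividing $|G|$, and let
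$E=\mu\times G$. Then $M(E)=\ZZ_2\Irr(G)$, and each $\sigma\in\Gamma$
acts through the symmetry $(\sigma\times1,\sigma)$. Let $\cR$ be the
algebra of $\Gamma$-equivariant endomorphisms of this lattice. By
Theorem~\ref{thm:odd}, there is a unit $\Theta'\in\cR$ such that
$\Theta'(\chi)$ vanishes on the $p$-regular elements whenever $\Omega_p$
moves $\chi$. Note that $\Omega_2=1$.

For each prime $p$ dividing $|G|$, including $2$, let $e_p\in\cR$ be the
idempotent given by $(e_ph)(g)=h(g_{p'})$. Let $P_p\in\cR$ be the
projection onto the characters not fixed by $\Sigma_p$. We have
$e_p\sigma=e_p=\sigma e_p$ for $\sigma\in\Sigma_p$. So
Lemma~\ref{lem:parity}(i) gives $e_p\cR P_p\cR e_p\subseteq2\cR$, and by
Lemma~\ref{lem:parity}(ii) the element
\[
\Theta=\sum_T\Bigl(\prod_{p\in T}(1-e_p)\Bigr)\Theta'P_T
\]
is a unit of $\cR$.

Suppose that $\chi$ is not $p$-rational. If $\Sigma_p$ moves $\chi$,
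then $\Theta(\chi)$ lies in the image of $1-e_p$, so it vanishes on the
$p$-regular elements. Otherwise $\Omega_p$ moves $\chi$. Then
$\Theta'(\chi)$ vanishes on the $p$-regular elements, and each operator
$e_{p_1}$ preserves this property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The functions $\Theta(\chi)$ form a basis of the class functions of $G$.
So the square matrix of their values on the classes has nonzero
determinant. A nonzero term of this determinant gives a bijection
$C\mapsto\chi_C$ such that $\Theta(\chi_C)$ is nonzero on $C$. If $C$ is
$p$-regular, then $\chi_C$ is $p$-rational by
Theorem~\ref{thm:lattice}.
\end{proof}

\begin{proof}[Proofs of Theorems~\ref{thm:pi}, \ref{thm:union} and
\ref{thm:conductor}]
By Theorem~\ref{thm:main}, every prime dividing the conductor of
$\chi_C$ divides the order of the elements of $C$. So $\pi$-regular
classes are sent to $\pi$-rational characters, which is
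Theorem~\ref{thm:pi}. The $k_p(G)+k_{p'}(G)$ classes counted in
Theorem~\ref{thm:union} are distinct, and each is $p$-regular or
$p'$-regular, so that theorem follows as well.

Classes of elements of prime power order are sent to characters whose
conductor is $1$ or a prime power. H\'ethelyi and K\"ulshammer \cite{HK}
proved that $|G|$ is bounded in terms of the number of these classes,
and this gives Theorem~\ref{thm:conductor}(i). Part (ii) follows by
applying the inverse bijection.
\end{proof}

Taking $\Theta'=1$ in the proof of Theorem~\ref{thm:lattice} gives the
case $\pi=\{2\}$ of Theorem~\ref{thm:pi} without the classification.
Our bijection is not canonical, and it controls only the prime divisors
of conductors. We do not know whether it can be chosen so that the
conductor of $\chi_C$ divides the order of the elements of $C$.

\end{document}
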